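\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\bar{G}}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Large subgroups of almost simple groups for every exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a proper subgroup $H$ of a finite group $G$ $k$-large if $|H|^k\geqs |G|$. For every integer $k\geqs 3$, we give necessary and sufficient conditions for a maximal subgroup of an almost simple group $G$ to be $k$-large, provided $\log|G|\geqs Ck^4\log k$. Here $C$ is an absolute constant, and the threshold is best possible up to the value of $C$. We also treat non-maximal subgroups: if $H$ is any irreducible subgroup of an $n$-dimensional simple classical group $G$, then $\log|H|/\log|G|$ lies within $O((\log n)/n)$ of one of the numbers $0,1,\frac12,\frac13,\ldots$
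\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. If $G$ is a product of $k$ subgroups, then one of the factors has order at least $|G|^{1/k}$. Bounds of the same shape, with various exponents, hold for point stabilisers in flag-transitive designs and generalised quadrangles. So it is useful to have a name for this property.

\begin{definition}
Let $k\geqs 3$ be an integer. A proper subgroup $H$ of a finite group $G$ is \emph{$k$-large} if $|H|^k\geqs|G|$.
\end{definition}

The study of maximal subgroups of big order in groups of Lie type goes back to Liebeck \cite{L} and Liebeck and Saxl \cite{LSa}. Alavi and Burness \cite{AB} list the $3$-large maximal subgroups of the finite simple groups. Their work has been extended to almost simple groups, still with $k=3$, by Alavi, Bayat and Daneshkhah \cite{ABD} (exceptional groups) and by Yin, Lan, Liu and Chen \cite{YLLC} (classical groups). More recently, Burness, Feng and Lu \cite{BFL} have used a necessary condition with exponent $6$ to restrict the point stabilisers in a generalised quadrangle. For this they need a sharpening of Liebeck's bound due to Burness and Wang \cite{BW}. We do not know of an earlier classification, in the form of necessary and sufficient conditions, for any $k>3$.

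Our aim is to handle all exponents at once. Except in Theorem \ref{t:irr} and Corollary \ref{c:irr}, $G$ is an almost simple group with socle $G_0$, $H$ is a maximal subgroup of $G$ not containing $G_0$, and $H_0=H\cap G_0$. We start with alternating groups.

\begin{theorem}\label{t:alt}
Let $G=A_n$ or $S_n$ with $n\geqs 25k^2$, and set $\iota=|S_n:G|$. Then $H$ is $k$-large if and only if one of the following holds:
\begin{itemize}
\item[(i)] $H$ is intransitive;
\item[(ii)] $H=(S_a\wr S_b)\cap G$ is imprimitive and $a\leqs k$;
\item[(iii)] $H=(S_a\wr S_b)\cap G$ is imprimitive, $a>k$ and $b\leqs B$.
\end{itemize}
Here $B$ is the largest integer with $(a!)^{kB}(B!)^k\geqs \iota^{k-1}(aB)!$. It satisfies $\beta^*-\frac32<B<\beta^*+\frac12$, where
\[
\beta=e\left(\frac{(a!)^k}{a^a}\right)^{1/(a-k)},\qquad
\beta^*=\beta+\frac{(k-1)\ln(2\pi\beta/\iota^2)-\ln a}{2(a-k)}.
\]
\end{theorem}

\begin{remark}
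Part (iii) corrects \cite[Theorem 2]{AB}, according to which every imprimitive maximal subgroup of $A_n$ is $3$-large. For $(k,a,\iota)=(3,4,2)$ we get $\beta=54e$ and $151<\beta^*<152$, so $(S_4\wr S_b)\cap A_{4b}$ is not $3$-large when $b\geqs 153$.
\end{remark}

Now suppose $G_0=O^{p'}(\G_\s)$ is of Lie type, where $\G$ is a simple adjoint algebraic group in characteristic $p$ and $\s$ is a Steinberg endomorphism. Let $q$ be the \emph{parameter} of $\s$, that is, the absolute value of its eigenvalues on the character group of a maximal torus. This is the usual $q$, except that for Suzuki and Ree groups $q^2$ is an odd power of $p$. Set
\[
D=\dim\G,\qquad \gamma=|G|/|\G_\s|,\qquad |\G_\s|=q^D\phi(q),
\]
where $x^D\phi(x)$ is the order polynomial of $\G_\s$.

For classical groups we use the collections $\C_1,\dots,\C_8,\mathcal S$ and the types defined in \cite{KL}. We call $H$ \emph{critical} if it has one of the three types in Table \ref{tab:crit}, in which $P_m(x)=\prod_{i=1}^m(1-x^{-i})$.

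\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\[
\begin{array}{lll}\hline
G_0&\text{Type of }H&\text{Condition}\\ \hline
{\rm L}^\e_{mk}(q)&{\rm GL}^\e_m(q)\wr S_k&\gamma^{k-1}(k!)^kP_m(\e q)^{k^2}\geqs(q-\e)^{k-1}P_{mk}(\e q)\\
{\rm L}^\e_{mk}(q)&{\rm GL}^\e_m(q^k),\ k\text{ prime}&\gamma^{k-1}k^kP_m(\e q^k)^{k}\geqs(q-\e)^{k-1}P_{mk}(\e q)\\
\text{classical}&\C_5,\ q=q_0^k,\ k\text{ prime}&\gamma^{k-1}\nu^k\phi(q_0)^k\geqs\phi(q)\\ \hline
\end{array}
\]
\caption{The critical subgroups. In the last row, $\nu=(n,\frac{q-\e}{q_0-\e})$ if $G_0={\rm L}_n^\e(q)$, and $\nu=1$ otherwise.}
\label{tab:crit}
\end{table}

\begin{theorem}\label{t:class}
Let $G_0$ be a classical group of dimension $n\geqs 25k^2$. Then $H$ is $k$-large if and only if one of the following holds:
\begin{itemize}
\item[(i)] $H\in\C_1\cup\C_8$; or $G_0$ is unitary and $H$ is of type ${\rm GL}_{n/2}(q^2)$, ${\rm Sp}_n(q)$ or $O_n^\e(q)$; or $G_0$ is symplectic or orthogonal and $H$ is of type ${\rm GL}^{\pm}_{n/2}(q)$;
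\item[(ii)] $H$ is a $\C_2$-subgroup with $t$ summands or a $\C_3$-subgroup of degree $t$, and either $t<k$, or $t=k$ and $G_0$ is symplectic;
\item[(iii)] $H$ is a $\C_4$-subgroup with factors of dimensions $a\leqs b$, and either $a^2<k$, or $a^2=k$ and the factor of dimension $b$ is not orthogonal;
\item[(iv)] $H$ is a $\C_5$-subgroup over $\mathbb F_{q_0}$, where $q=q_0^r$ and $r<k$;
\item[(v)] $H$ is critical and the condition in Table \ref{tab:crit} is satisfied.
\end{itemize}
\end{theorem}

Our main theorem covers all groups of Lie type. In Sections \ref{ss:str} and \ref{ss:ex} we recall that $H$ is \emph{parabolic}, \emph{reductive} or \emph{of finite type}. In the reductive case, the type of $H$ names a group $X_\tau$, where $X$ is a connected reductive group and $\tau$ is a Steinberg endomorphism with parameter $s=q^\alpha$. For instance, a subfield subgroup of index $r$ has $X=\G$ and $\alpha=1/r$. Define $\delta$, $\mu$, $a_1$ and $a_2$ by
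\[
\delta=\alpha\dim X,\qquad \mu=|H|/|X_\tau|,\qquad |X_\tau|=q^\delta(1+a_1s^{-1}+a_2s^{-2}+\cdots),
\]
where the last expression is the order polynomial of $X_\tau$.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ with the following property. If $k\geqs3$, $G_0$ is of Lie type and $\log|G|\geqs Ck^4\log k$, then $H$ is $k$-large if and only if one of the following holds:
\begin{itemize}
\item[(i)] $H$ is parabolic;
\item[(ii)] $H$ is reductive and not critical, and the vector
\[
(k\delta-D,\ \mu^k-\gamma,\ \alpha-1,\ a_1,\ a_2)
\]
is zero or has its first non-zero entry positive;
\item[(iii)] $H$ is critical and the condition in Table \ref{tab:crit} is satisfied.
\end{itemize}
The statement becomes false if $k^4\log k$ is replaced by any function that is $o(k^4\log k)$.
\end{theorem}

For example, if $q$ is sufficiently large, then the non-parabolic $4$-large maximal subgroups of $E_8(q)$ are the subfield subgroups of index $2$ and $3$, together with those with $X=A_1E_7$, $D_8$, $A_2E_6$, $A_8$ or $G_2F_4$ (see Table \ref{tab:ex}).

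Taking $C$ large enough, Theorems \ref{t:alt} and \ref{t:main} cover every almost simple group with $\log|G|\geqs Ck^4\log k$. For each $k$ this leaves finitely many groups, and we have not computed $C$. Some restriction is to be expected: every maximal subgroup of a simple group is $k$-large for some $k$, so explicit lists for all $k$ and all $G$ would determine all maximal subgroups. In particular, we do not decide which members of $\mathcal S$ are maximal.

Finally, we drop the maximality hypothesis. We read $1/\infty$ as $0$.

\begin{theorem}\label{t:irr}
Let $H$ be an irreducible subgroup of ${\rm GL}_n(q)$.
\begin{itemize}
\item[(i)] $H$ has a normal subgroup of index at most $q^{20n}n!$ which is trivial or a direct product of $H$-conjugate quasisimple classical groups.
\item[(ii)] There exists $j\in\{1,2,\dots,\infty\}$ such that
\[
q^{n^2/j-n}\leqs|H|\leqs q^{n^2/j+21n}\,n!.
\]
If $H$ preserves a non-degenerate symmetric, alternating or hermitian form up to scalars, then $j$ can be taken to be even or infinite.
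\end{itemize}
\end{theorem}

\begin{corollary}\label{c:irr}
Let $G$ be a finite simple classical group of dimension $n$, and let $H<G$ be irreducible. Then there exists $\lambda\in\{1,2,\dots,\infty\}$ such that
\[
\left|\frac{\log|H|}{\log|G|}-\frac1\lambda\right|\leqs\frac{3(22+\log n)}{n}.
\]
In particular, if $n>3k(k+1)(22+\log n)$, then $H$ is $k$-large if $\lambda<k$, and it is not $k$-large if $\lambda>k$.
\end{corollary}

Theorem \ref{t:alt} is proved in Section \ref{s:alt}, using Stirling's formula and a bound of Mar\'oti \cite{Mar}. In Sections \ref{s:class} and \ref{s:ex} we prove Theorems \ref{t:class} and \ref{t:main}. The division into cases follows \cite{AB}, but the calculations made there for each family are replaced by lower bounds on $|k\delta-D|$ that are uniform in $k$. Theorem \ref{t:irr} is proved in Section \ref{s:irr}. Part (i) is obtained by known methods: primitive groups are analysed as in \cite{GMP,LSh}, and the passage to imprimitive groups resembles the work of Weisfeiler \cite{W} and Collins \cite{Col}. The new point is the integrality in (ii).

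Our notation for simple groups is that of \cite{KL}. We write $\log$ for the logarithm to base $2$ and $\ln$ for the natural logarithm. All constants implied by $O(\cdot)$ and $\gg$ are absolute.

\section{Alternating groups}\label{s:alt}

Let $n\geqs25k^2$, and recall that $(m!)^2\geqs m^m$ for all $m$. If $H$ is intransitive then $|H|\geqs n!/2^{n+1}$, so $|H|^3\geqs n!$. If $H$ is primitive then $|H|<50n^{\sqrt n}$ by \cite[Corollary 1.1]{Mar}, so $|H|^k<n^{2n/5}<|G|$.

Now let $H=(S_a\wr S_b)\cap G$, where $n=ab$ and $a,b\geqs2$. The multinomial theorem gives $n!\leqs a^n(b!)^a$, whence $|H|^a\geqs 2^{-a}((a-1)!)^n\,n!$. Therefore $|H|^a\geqs n!$ if $a\geqs3$. If $a=2$ then $|H|^3\geqs4|H|^2\geqs n!$. So $H$ is $k$-large when $a\leqs k$.

For $a>k$, note that $H$ is $k$-large if and only if $f(b)\geqs0$, where
\[
f(b)=kb\ln a!+k\ln b!-\ln (ab)!-(k-1)\ln\iota.
\]
An open interval of length $1$ contains at most one integer, so the next lemma completes the proof of Theorem \ref{t:alt}.

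\begin{lem}
Let $a>k\geqs3$ and $b\geqs 2$. Then $f(b)>0$ if $b\leqs\beta^*-\frac12$, and $f(b)<0$ if $b\geqs\beta^*+\frac12$.
\end{lem}

\begin{proof}
Put $u=a-k$ and $v=k/u$, and define
\[
h(x)=\tfrac{k-1}{2}\ln(2\pi x/\iota^2)-\tfrac12\ln a,\qquad F(x)=ux\ln(\beta/x)+h(x),\qquad y=h(\beta)/u.
\]
Thus $\beta^*=\beta+y$. By \cite{Rob}, the error in Stirling's formula for $\ln m!$ lies between $1/(12m+1)$ and $1/(12m)$. Hence
\[
F(b)<f(b)<F(b)+k/(12b).
\]
Since $(\beta/e)^u\geqs a!$, we have $\beta>a$, $F(2)>0$ and $F(\beta)=uy>0$. As $F$ is concave, it is positive on $[2,\beta]$.

Next we bound $v$ and $y$. The sequence $\ln a!-\frac a3\ln a$ increases for $a\geqs4$, and its first term exceeds $1.3$. So $\ell=\ln\beta$ satisfies $\ell-1\geqs1.3v$. On $[1,\infty)$, the functions $(\ell-1)e^{-\ell/2}$ and $(\ell-1)(\ell+2)e^{-\ell/2}$ have maxima $2e^{-3/2}<0.65$ and $18e^{-2}<2.6$. It follows that
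\[
v<\tfrac12\sqrt\beta,\qquad y<\tfrac12v(\ell+2)<\sqrt\beta,\qquad v(y+1)<\beta.
\]

Now write $b=\beta+z$ with $z\geqs0$. We have
\[
z\leqs b\ln(b/\beta)\leqs z+\frac{z^2}{2\beta},\qquad 0\leqs h(b)-h(\beta)\leqs \frac{kz}{2\beta},
\]
and thus
\[
y-z-\frac{z^2}{2\beta}<\frac{f(b)}u<y-z+\frac{vz}{2\beta}+\frac v{12\beta}.
\]
If $z\leqs y-\frac12$ then the left side is positive, because $y^2<\beta$. The right side decreases with $z$, and at $z=y+\frac12$ it equals $-\frac12+v(y+\frac23)/(2\beta)<0$.
\end{proof}

\section{Finite classical groups}\label{s:class}

\subsection{Preliminaries}

In this subsection $G_0$ is any simple group of Lie type. Set $\theta=|G:G_0|$ and $d=|\G_\s:G_0|$, so $\gamma=\theta/d$. Since $G=HG_0$, we have
\begin{equation}\label{e:R}
R:=|H|^k/|G|=\theta^{k-1}|H_0|^k/|G_0|.
\end{equation}

Let $X$ be connected reductive and let $\tau$ have parameter $s$. Steinberg's formula \cite[\S2.9]{Car} states that
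\begin{equation}\label{e:St}
|X_\tau|=s^{\dim X}\psi,\qquad \psi=\prod_{i=1}^{{\rm rank}\,X}(1-\e_is^{-d_i}),
\end{equation}
where the $\e_i$ are roots of unity and the $d_i$ are positive integers. If $X$ is simple, then the order formulae show that $\frac12<\psi<1$ and $\psi=1-s^{-2}+O(s^{-3})$. If $X$ is any of ${\rm GL}_m$, ${\rm Sp}_m$, ${\rm SO}_m$, then $\frac14<\psi<4$.

\begin{lem}\label{l:par}
If $H$ is parabolic, meaning that $H_0$ is a parabolic subgroup of $G_0$, then $H$ is $k$-large.
\end{lem}

\begin{proof}
Let $U\leqs H_0$ be a Sylow $p$-subgroup of $G_0$. Let $W$ be the Weyl group of the $BN$-pair of $G_0$, with $N$ positive roots. An element of $W$ is determined by the positive roots it makes negative, so $|W|\leqs2^N\leqs|U|$. The Bruhat decomposition now gives $|G_0:H_0|\leqs|W||U|\leqs|H_0|^2$, and we apply \eqref{e:R}.
\end{proof}

\subsection{Subgroup structure}\label{ss:str}

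Let $G_0$ be classical of dimension $n$, other than ${\rm P\Omega}_8^+(q)$ and ${\rm Sp}_4(2^f)$. By Aschbacher's theorem \cite{Asch}, in the form \cite[Theorem 1.2.1]{KL}, $H$ lies in $\C_1\cup\dots\cup\C_8\cup\mathcal S$. We call $H$ \emph{reductive} in the following three cases.
\begin{itemize}
\item[(R1)] $H$ is geometric, but it is not parabolic, not in $\C_6$ and not as in (R2). Then $H_0=Y\cap G_0$, where $Y$ is the stabiliser in $\G$ of the subspace, decomposition or form that defines $H$. (A field extension of degree $t$ defines a decomposition into $t$ summands over the algebraic closure.) We set $X=Y^\circ$ and $\tau=\s$.
\item[(R2)] $H_0=\G_\tau\cap G_0$, where $\tau^r=\s$ and $r$ is prime. We set $X=\G$. These are the $\C_5$-subgroups with $q=q_0^r$ and the $\C_8$-subgroups of unitary type.
\item[(R3)] $H\in\mathcal S$ has non-alternating socle $O^{p'}(X_\tau)$, where $X$ is simple and adjoint in characteristic $p$.
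\end{itemize}
The remaining non-parabolic subgroups lie in $\C_6\cup\mathcal S$ and are said to be \emph{of finite type}. For reductive $H$ we put
\[
\Delta=k\delta-D,\qquad \nu=d|H_0|/|X_\tau|,
\]
so that $|H|=\gamma\nu|X_\tau|$.

If $H$ is in $\C_2$, $\C_3$ or $\C_7$, let $t$ be the number of summands, the degree, or the number of tensor factors, respectively. In all other cases put $t=2$. In (R1) we have $\nu=|Y_\s:X_\s|\,|\G_\s:Y_\s G_0|$ and $|Y:X|\leqs2^tt!$, and $X$ has at most $t$ classical factors. In (R2) we have $\nu=|\G_\s:\G_\tau G_0|$. So in both cases $\nu$ is an integer, and
\begin{equation}\label{e:nu}
1\leqs\nu\leqs2^tt!\,d,\qquad 4^{-t}\leqs\psi\leqs4^t.
\end{equation}

For the collection $\mathcal S$ we use \cite[Theorem 4.1]{L}, in the form given in \cite[\S4.4]{AB}, where maximality is not assumed.

\begin{thm}[Liebeck]\label{t:L}
Let $J$ be a member of the collection $\mathcal S$ of a simple classical group with natural module $\mathbb F_Q^{\,n}$. Then $|J|<Q^{3n}$, or $J$ has socle $A_{n+1}$ or $A_{n+2}$.
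\end{thm}

\subsection{Geometric subgroups}

Set $\omega(t)=t\log t+3t+3$. If $n\geqs25k^2$ then
\begin{equation}\label{e:om}
\omega(2)=11,\qquad k\omega(2k)<5k^3,\qquad k\omega(n)<n^2/6.
\end{equation}
The last bound holds because $k\leqs\sqrt n/5$, and $6(\log n+4)<5\sqrt n$ for $n\geqs225$.

\begin{lem}\label{l:key}
Suppose $n\geqs 25k^2$, $H$ is as in {\rm (R1)} or {\rm (R2)}, and $|\Delta|>k\omega(t)$. Then $H$ is $k$-large if and only if $\Delta>0$.
\end{lem}

\begin{proof}
Write $q=p^f$. Since $d\leqs q+1$ and $2f\leqs q$, both $2d$ and $\theta\leqs2df$ are at most $q^3$. By \eqref{e:nu},
\[
(4^td)^{-1}q^\delta\leqs|H_0|\leqs8^tt!\,q^\delta.
\]
Also $q^D/(2d)<|G_0|<q^D$. So \eqref{e:R} yields $|\log_qR-\Delta|\leqs k\omega(t)$.
\end{proof}

\begin{lem}
Theorem \ref{t:class} holds for the subgroups in part {\rm (i)}, and for non-critical subgroups as in {\rm (R2)}.
\end{lem}

\begin{proof}
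Parabolic subgroups are covered by Lemma \ref{l:par}. For the subgroups in (i) that fall under (R1), inspection of $X$ gives $\delta\geqs D/2-n$. Since $k\geqs3$, it follows that
\begin{equation}\label{e:half}
\Delta\geqs k(D/6-n)\geqs kD/12\qquad\text{whenever }n\geqs25.
\end{equation}
In (R2) we have $\Delta=D(k-r)/r$, so
\begin{equation}\label{e:sub}
|\Delta|\geqs D/(k+1)\qquad\text{whenever }r\ne k.
\end{equation}
For $n\geqs25k^2$ both bounds exceed $11k$, and Lemma \ref{l:key} applies.
\end{proof}

\begin{lem}
Theorem \ref{t:class} holds for the remaining non-critical subgroups in $\C_2\cup\C_3$.
\end{lem}

\begin{proof}
Write $n=mt$. Then $\delta$ is $nm-1$, $n(m+1)/2$ or $n(m-1)/2$, according as $G_0$ is ${\rm L}_n^\e(q)$, symplectic or orthogonal. Hence, for every $n$,
\begin{equation}\label{e:c2}
\Delta=\begin{cases}
nm(k-t)-(k-1)&\text{if }G_0={\rm L}_n^\e(q),\\
\frac n2\big(m(k-t)+(k-1)\big)&\text{if $G_0$ is symplectic},\\
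\frac n2\big(m(k-t)-(k-1)\big)&\text{if $G_0$ is orthogonal}.
\end{cases}
\end{equation}

Let $n\geqs25k^2$. If $t\ne k$ then $m|k-t|\geqs n/(k+1)>25(k-1)$. So $\Delta$ has the sign of $k-t$, and $|\Delta|\geqs n^2|k-t|/(3t)$. This is at least $n^2/(4k)>5k^3$, and it exceeds $n^2/6$ if $t>2k$.

If $t=k$, then $G_0$ is symplectic or orthogonal, since $H$ is not critical. Here $\Delta=\pm n(k-1)/2$, with the plus sign in the symplectic case, and $|\Delta|>5k^3$. In all cases the result follows from \eqref{e:om} and Lemma \ref{l:key}.
\end{proof}

\begin{lem}\label{l:c4}
Let $H\in\C_4$ and $n\geqs25k^{3/2}$. Then $|\Delta|\geqs(k-1)^2$, and $\Delta>0$ if and only if the condition in Theorem \ref{t:class}{\rm (iii)} is satisfied. Moreover, Theorem \ref{t:class} holds for $\C_4$.
\end{lem}

\begin{proof}
Write $n=ab$ with $2\leqs a\leqs b$. If $G_0={\rm L}^\e_n(q)$ then
\[
\Delta=(k-a^2)b^2+k(a^2-2)+1.
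\]
Otherwise, attach signs $\eta,\eta_1,\eta_2$ to $G_0$ and to the factors of dimensions $a$ and $b$, taking $+1$ for a symplectic group and $-1$ for an orthogonal group. Then
\[
2\Delta=(k-a^2)b^2+(k\eta_2-\eta a)b+ka(a+\eta_1).
\]

Suppose $a^2\ne k$, and put $\xi=|k-a^2|b^2$. We have $\xi\geqs b^2$ and $\xi\geqs n^2/(k+1)>400k^2$. So $kb$ and $n$ are both at most $k\sqrt\xi<\xi/20$. Also $2ka^2\leqs2\xi/7$: this is clear if $a^2\leqs8k$, and otherwise $\xi\geqs7kb^2$. In either formula, the terms after the first therefore contribute at most $kb+n+2ka^2<\xi/2$ in absolute value. So $\Delta$ has the sign of $k-a^2$, and $|\Delta|>100k^2$.

Suppose $a^2=k$ and $G_0$ is symplectic or orthogonal. Then $a\leqs k/2$ and $b\geqs25k$, so $\Delta$ has sign $\eta_2$ and $2|\Delta|\geqs kb/2-2k^2>10k^2$. In this case and the previous one $|\Delta|>11k$, so Lemma \ref{l:key} applies when $n\geqs25k^2$.

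Finally, suppose $a^2=k$ and $G_0={\rm L}_n^\e(q)$. Then $\Delta=(k-1)^2$, and we show directly that $H$ is $k$-large. Write $|{\rm SL}_b^\e(q)|=\rho q^{b^2-1}$, so $\rho>\frac12$, and $\rho\geqs\frac34$ if $\e=-$. Since $\nu\geqs1$,
\[
R\geqs|H_0|^k/|G_0|>\big(\rho\,|{\rm SL}_a^\e(q)|\big)^k(qd)^{1-k}.
\]
As $d\leqs q-\e$, we have $\rho\,|{\rm SL}^\e_a(q)|\geqs qd$ unless $(\e,q,a)=(-,2,2)$. In that case $k=4$ and $R>(9/2)^4/6^3>1$.
\end{proof}

\begin{lem}\label{l:crit}
For any $n$, a critical subgroup is $k$-large if and only if it satisfies the condition in Table \ref{tab:crit}.
\end{lem}

\begin{proof}
In the first two rows $|G|=\gamma|{\rm GL}_n^\e(q)|/(q-\e)$. By \cite[Propositions 4.2.9, 4.3.6]{KL}, $|H|$ is equal to
\[
\gamma\,k!\,|{\rm GL}_m^\e(q)|^k/(q-\e)\qquad\text{or}\qquad\gamma k\,|{\rm GL}_m^\e(q^k)|/(q-\e),
\]
respectively. Now use $|{\rm GL}_m^\e(q)|=q^{m^2}P_m(\e q)$. In the third row $k$ is odd, and \cite[\S4.5]{KL} gives $|H|=\gamma\nu q_0^D\phi(q_0)$ with $\nu$ as stated. Compare this with $|G|=\gamma q^D\phi(q)$.
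\end{proof}

\subsection{Almost simple irreducible subgroups}\label{ss:S}

It is convenient to treat $\C_6$ and $\C_7$ together with $\mathcal S$. If $H\in\C_7$ and $n=a^t$, then $\delta\leqs ta^2\leqs2n$. In (R3), a Sylow $p$-subgroup of the socle has order at least $q^{\delta/3}$, while $|H_0|<q^{6n}$ by Theorem \ref{t:L}. So for every $n$ we have
\begin{equation}\label{e:18}
\delta\leqs18n\qquad\text{if $H\in\C_7$ or $H$ is as in (R3).}
\end{equation}
If $H\in\C_6$ and $n=r^m$, then $|H_0|\leqs r^{2m}|{\rm Sp}_{2m}(r)|\leqs n^{2\log n+3}$.

Let $n\geqs25k^2$. If $H\in\C_7$ then $-\Delta\geqs D-2kn>n^2/6$, so $H$ is not $k$-large by \eqref{e:om} and Lemma \ref{l:key}. If $H\in\C_6\cup\mathcal S$, then the bound above and Theorem \ref{t:L} give $|H_0|\leqs q^{n\log n}$. Thus $|H|^k\leqs q^{k\omega(n)}<q^{n^2/6}<|G|$. This completes the proof of Theorem \ref{t:class}.

Note also that $\Delta<0$ in (R3), by \eqref{e:18}. So for $n\geqs 25k^2$ we have shown that every non-critical reductive subgroup has $\Delta\ne0$, and is $k$-large precisely when $\Delta>0$. Hence the criterion in Theorem \ref{t:main} holds in this range.

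\section{Exceptional groups and classical groups of small dimension}\label{s:ex}

\subsection{Subgroup structure}\label{ss:ex}

Call $G_0$ \emph{special} if it is exceptional, or if it is ${\rm P\Omega}_8^+(q)$ or ${\rm Sp}_4(2^f)$. The following is contained in \cite[Theorem 8]{LSe} (with the additional subgroup found in \cite{CST}) and \cite[Tables 8.14, 8.50]{BHR}.

\begin{thm}\label{t:LS}
If $G_0$ is special, then one of the following holds:
\begin{itemize}
\item[(i)] $H$ is parabolic;
\item[(ii)] $H$ is of type $X_\s$ for a $\s$-stable connected reductive subgroup $X$ of $\G$, and $d|H_0|/|X_\s|$ is an integer bounded by an absolute constant;
\item[(iii)] $H_0=\G_\tau\cap G_0$, where $\tau^r=\s$ and $r$ is prime;
\item[(iv)] $|H_0|$ is bounded by an absolute constant.
\end{itemize}
\end{thm}

We count (ii) and (iii) as reductive, under (R1) and (R2) respectively, with $t=2$. Case (iv) is of finite type. For reference, Table \ref{tab:ex} lists the groups $X$ in (ii) when $G_0$ is exceptional; the proof does not use it.

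\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
\[
\begin{array}{ll}\hline
\G&X\\ \hline
E_8&A_1E_7,\,D_8,\,A_2E_6,\,A_8,\,G_2F_4,\,D_4^2,\,F_4,\,A_4^2,\,A_2^4,\,A_1G_2^2,\,A_1^8,\,A_1A_2,\,B_2,\,T_8,\,A_1\\
E_7&T_1E_6,\,A_1D_6,\,A_7,\,A_1F_4,\,A_2A_5,\,A_1^3D_4,\,G_2C_3,\,D_4,\,A_1^7,\,A_1G_2,\,A_2,\,T_7,\,A_1^2,\,A_1\\
E_6&F_4,\,T_1D_5,\,A_1A_5,\,C_4,\,T_2D_4,\,A_2^3,\,A_2G_2,\,G_2,\,A_2,\,T_6\\
F_4&B_4,\,C_4,\,D_4,\,A_1C_3,\,B_2^2,\,A_1G_2,\,A_2^2,\,G_2,\,T_4,\,A_1\\
D_4&G_2,\,A_1^4,\,T_2A_2,\,A_2,\,T_4\\
G_2&A_2,\,A_1^2,\,A_1,\,T_2\\
B_2&T_2\\ \hline
\end{array}
\]
\caption{The possibilities for $X$ in exceptional groups, by decreasing dimension}
\label{tab:ex}
\end{table}

From now on, either $G_0$ is special (in which case we put $n=8$), or $G_0$ is classical with $n<25k^2$. In particular, $D=O(k^4)$.

In (R3), the field $\mathbb F_{s^6}$ is a splitting field for the simply connected cover of the socle \cite[\S5.4]{KL}, and the natural module is not realisable over a proper subfield. So $s^6$ is a power of $q$. Thus $6\alpha$ and $6\Delta$ are integers in both (R1) and (R3). The next lemma is the source of the exponent $4$ in Theorem \ref{t:main}.

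\begin{lem}\label{l:gap}
Let $H$ be reductive and not critical. Then one of the following holds:
\begin{itemize}
\item[(a)] $\Delta\ne0$ and $tD=O(k^3|\Delta|)$;
\item[(b)] $\Delta=0$, and both $D$ and $D/\alpha$ are $O(k^3)$;
\item[(c)] $\Delta=0$, $G_0$ is symplectic or orthogonal, $H\in\C_2\cup\C_3$ and $t\geqs9$.
\end{itemize}
\end{lem}

\begin{proof}
In (R2) with $r\ne k$, (a) follows from \eqref{e:sub}. If $r=k$, then $G_0$ is special because $H$ is not critical, and (b) holds with $\alpha=1/k$.

In the other cases $6\alpha$ and $6\Delta$ are integers, so (a) or (b) holds whenever $tD=O(k^3)$. We may therefore assume that $G_0$ is classical and $n\geqs25$. The subgroups in Theorem \ref{t:class}(i) are then covered by \eqref{e:half}.

Suppose $H\in\C_4$. If $n<25k^{3/2}$ then $tD=O(k^3)$. Otherwise $|\Delta|\geqs(k-1)^2$ by Lemma \ref{l:c4}, and (a) holds.

Suppose $H\in\C_7$ or $H$ is as in (R3), so $t\leqs\log n=O(k)$. If $n<100k$ then $tD=O(k^3)$. Otherwise \eqref{e:18} gives $-\Delta\geqs D/2$, and (a) holds.

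It remains to consider the subgroups in \eqref{e:c2}. If $t>2k$ then $-\Delta\geqs n^2/8$ (note that $m\geqs2$ in the symplectic case), and (a) holds since $t<25k^2$. So assume $t\leqs2k$. We may also assume $n>2k$, since otherwise $tD=O(k^3)$. By \eqref{e:c2}, either $|\Delta|\geqs n/2$, or $\Delta=0$ and $G_0$ is symplectic or orthogonal. In the first case
\[
tD\leqs2kn^2\leqs100k^3|\Delta|.
\]
In the second, $m\geqs2$ and $m|k-t|=k-1$, so $t\geqs(k+1)/2$. Then (c) holds if $k\geqs16$. If $k<16$ then $D$ is bounded and (b) holds.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Put $\Lambda=\log|G|$ and $M=\Lambda/(k^4\log\Lambda)$. The hypothesis gives $M\geqs C/(5+\log C)$. So by the choice of $C$ we may assume that $M$ and $\Lambda$ exceed any given absolute constant.

We have $q^{D/3}\leqs|G|\leqs q^{2D}$. Also $|{\rm Out}(S)|=O(\log|S|)$ for every simple group $S$ of Lie type \cite[Tables 5.1.A, 5.1.B]{KL}, so $\theta$ and $d$ are $O(\Lambda)$. By Lemmas \ref{l:par} and \ref{l:crit}, we may assume that $H$ is neither parabolic nor critical.

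\begin{lem}
If $H$ is of finite type, then $H$ is not $k$-large.
\end{lem}

\begin{proof}
We claim that $\log|H_0|=O(n\log n)$. This is clear if $H\in\C_6$ or $|H_0|$ is bounded. If $H\in\mathcal S$ has socle $A_m$ with $m\geqs9$, then $m\leqs n+2$ by \cite[Proposition 5.3.7]{KL}. If the socle is of Lie type of rank $\ell$ over $\mathbb F_{q_1}$, with $p\nmid q_1$, then the Landazuri--Seitz bounds \cite[Theorem 5.3.9]{KL} give $\ell\log q_1=O(\log n)$. So $\log|H_0|=O((\log n)^2)$ in this case, and the claim follows.

Since $n=O(\Lambda^{1/2})$ and $k\leqs\Lambda^{1/4}$, we get $k\log|H|=O(\Lambda^{3/4}\log\Lambda)$, which is less than $\Lambda$.
\end{proof}

Now let $H$ be reductive, and put $c=|H_0|/|X_\tau|$. Then
\begin{equation}\label{e:ex}
R=q^\Delta\cdot\frac{\mu^k}{\gamma}\cdot\frac{\psi^k}{\phi(q)},\qquad \frac{\mu^k}\gamma=\theta^{k-1}d\,c^k.
\end{equation}
The rational number $c$ has denominator $O(\Lambda)$, and $|\log c|+|\log\psi|=O(t\log\Lambda)$. In (R1) and (R2) this follows from \eqref{e:nu} and Theorem \ref{t:LS}. In (R3), with socle $S$, it holds because $c=|H_0:S|/|X_\tau:S|$ and both indices are at most $|{\rm Out}(S)|$. We take the three cases of Lemma \ref{l:gap} in turn.

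\medskip
\emph{Case} (a). By \eqref{e:ex}, $\log R=\Delta\log q+O(kt\log\Lambda)$. On the other hand,
\[
|\Delta|\log q\gg|\Delta|\Lambda/D\gg t\Lambda/k^3=Mkt\log\Lambda.
\]
So $\log R$ has the sign of $\Delta$, as required.

\medskip
\emph{Case} (b). Both $\log q$ and $\log s$ are $\gg\Lambda/k^3=Mk\log\Lambda$, so we may assume that $q,s>\Lambda^{30k}$. By \eqref{e:St}, $\psi^k$ is a product of at most $k\dim X=D/\alpha\leqs\Lambda$ factors of the form $1-\e_is^{-d_i}$. The coefficient of $s^{-j}$ in this product has absolute value at most $\Lambda^j$. Hence
\begin{equation}\label{e:tie}
\psi^k-\phi(q)=ka_1s^{-1}+\Big(ka_2+\tbinom k2a_1^2\Big)s^{-2}+q^{-2}+O(\Lambda^3s^{-3}+q^{-3}),
\end{equation}
and $\psi^k/\phi(q)=1+O(\Lambda^{1-30k})$.

The denominator of $\mu^k/\gamma$ is at most $\Lambda^{2k}$. So if $\mu^k\neq\gamma$, then $|\mu^k/\gamma-1|\geqs\Lambda^{-2k}$, and $R-1$ has the sign of $\mu^k-\gamma$.

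Assume $\mu^k=\gamma$, so that $R-1$ has the sign of \eqref{e:tie}. If $\alpha\ne1$ then $X$ is simple and $(a_1,a_2)=(0,-1)$, so the main term is $q^{-2}-ks^{-2}$. If $\alpha<1$, this is less than $-2s^{-2}$, and $R<1$. If $\alpha>1$, then $s\geqs q^{7/6}$, the main term exceeds $q^{-2}/2$, and $R>1$.

Finally, let $\alpha=1$. The numbers $a_1^2$ and $a_2$ are integers. (For Suzuki and Ree groups they are algebraic integers, and they are rational because $a_1q$, $a_2q^2$ and $q^2$ are.) If $a_1\ne0$, the first term in \eqref{e:tie} dominates. If $a_1=0$, the dominant term is $(ka_2+1)q^{-2}$, which is non-zero and is positive precisely when $a_2\geqs0$. This is the criterion in Theorem \ref{t:main}(ii).

\medskip
\emph{Case} (c). Here $d\leqs4$. The group $Y_\s$ induces at least $A_t$ on the summands if $H\in\C_2$, and a cyclic group of odd prime order $t$ if $H\in\C_3$. So $\nu\geqs t$ and $c\geqs9/4$. Moreover $\log q\gg\Lambda/k^4\geqs C\log k$, so we may assume $q>2n$. Then $\psi\geqs(1-q^{-1})^n>\frac12$. By \eqref{e:ex} we have both $\mu^k>\gamma$ and $R>1$, in agreement with the criterion.

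\medskip
It only remains to prove the last sentence of Theorem \ref{t:main}.

\begin{prop}
For all sufficiently large $k$, there is a simple group $G$ with $\log|G|\gg k^4\log k$ that has a non-critical reductive maximal subgroup $H$ which is $k$-large, although $\Delta<0$.
\end{prop}

\begin{proof}
Let $t=k+1$, let $m\in\{k,k+1\}$ be even, and let $q$ be a power of $2$ with $\frac12\sqrt k<q\leqs\sqrt k$. Take $n=mt$, $G={\rm Sp}_n(q)$ and $H={\rm Sp}_m(q)\wr S_t$, which is maximal by \cite[Table 3.5.C]{KL}. Then $\log|G|\gg k^4\log k$, and \eqref{e:c2} gives $-t^2\leqs\Delta<0$. However $|H|>2^{-t}t!\,q^\delta$, so
\[
R>\left(\frac t{2e}\right)^{tk}k^{-t^2/2},
\]
which exceeds $1$ for large $k$.
\end{proof}

\section{Irreducible subgroups}\label{s:irr}

In this section we prove Theorem \ref{t:irr} and Corollary \ref{c:irr}, beginning with primitive groups.

\begin{lem}\label{l:prim}
Let $W=\mathbb F_q^{\,w}$ and let $K\leqs{\rm GL}(W)$ be irreducible and primitive. Then $K$ has a normal subgroup $L$ with $|K:L|\leqs q^{19w}w!$ such that one of the following holds:
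\begin{itemize}
\item[(i)] $L=1$;
\item[(ii)] $L$ is ${\rm SL}_m(q_0)$, ${\rm SU}_m(q_0)$, ${\rm Sp}_m(q_0)$ or $\Omega_m^\e(q_0)$, with $m\geqs9$. There is a field $E$ with $\mathbb F_q\subseteq E\subseteq{\rm End}_L(W)$ such that the natural module $U$ of $L$ is defined over a subfield of $E$, and the $EL$-module $W$ is a direct sum of copies of $U\otimes E$.
\end{itemize}
\end{lem}

\begin{proof}
Let $E$ be maximal among the subfields of ${\rm End}(W)$ that contain $\mathbb F_q$ and are normalised by $K$. Put $Q=|E|$, $b=\dim_EW$ and $Z=E^\times$, so $Q^b=q^w$. Every perfect subgroup of $C_K(E)Z$ lies in $K$, so we may replace $K$ by $KZ$. Set $K_0=C_K(E)$, which has index at most $Q$ in $K$.

Let $J\leqs K_0$ be normal in $K$. By primitivity $JZ$ is homogeneous on $W$, so the algebra $E[J]$ is simple. Its centre is a field normalised by $K$, and hence equals $E$. Thus $E[J]\cong M_c(E)$ for some divisor $c$ of $b$. In particular, $J\leqs Z$ if $J$ is abelian.

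Let $F$ be the Fitting subgroup of $K_0$, with $E[F]\cong M_{c_0}(E)$. Every characteristic abelian subgroup of $F$ lies in $Z$, so $F$ has class at most $2$, $Z(F)=Z$ and $|F:Z|=c_0^2$. The number of automorphisms of $F$ that centralise $Z$ is therefore at most
\[
|{\rm Aut}(F/Z)|\,|{\rm Hom}(F/Z,Z)|\leqs c_0^{4\log c_0+2}\leqs2^{6c_0}\leqs Q^{6b}.
\]

Let $L_1,\dots,L_h$ be the components of $K_0$. The algebras $E[L_i]$ are semisimple, they commute, and they generate a central simple $E$-algebra. So $E[L_i]\cong M_{c_i}(E)$, where $c_i\geqs2$ and $c_1\cdots c_h\leqs b$. In particular, $h!\leqs2^{2^h}\leqs Q^b$. The group $\Gamma_i$ induced on $L_i$ by $N_{K_0}(L_i)$ embeds in ${\rm PGL}_{c_i}(E)$, and also in ${\rm Aut}(L_i/Z(L_i))$. Since the centraliser in $K_0$ of $FL_1\cdots L_h$ is $Z$, we obtain
\[
|K|\leqs Q^2\cdot Q^{6b}\cdot h!\prod_i|\Gamma_i|\leqs Q^{9b}\prod_i|\Gamma_i|.
\]

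If $c_i^2\leqs b$ then $c_i^2\leqs2b\log c_i/\log b$, because $x/\log x$ increases for $x\geqs4$. So the product of the $|\Gamma_i|$ over all such $i$ is at most $Q^{2b}$. If there is no other $i$, we take $L=1$. Otherwise there is exactly one, say $i=1$. Then $L_1$ is normal in $K$, and $|K|\leqs Q^{11b}|\Gamma_1|$.

Put $m=c_1$ and $S=L_1/Z(L_1)$. If $m\leqs8$ then $|\Gamma_1|\leqs Q^{8b}$ and we take $L=1$. Assume $m\geqs9$, and write the absolutely irreducible group $L_1\leqs{\rm GL}_m(E)$ over its minimal field. Either $L_1$ is a classical group as in (ii), or $S$ lies in the collection $\mathcal S$ of a simple classical group. In the first case $|{\rm Out}(S)|\leqs Q^3\leqs Q^b$, and we take $L=L_1$. In the second case, $|{\rm Aut}(S)|\leqs|S|^2$ because $S$ is $2$-generated, so Theorem \ref{t:L} gives
\[
|\Gamma_1|\leqs\max\{Q^{6m},(m+2)!\}\leqs q^{8w}w!,
\]
and we take $L=1$.
\end{proof}

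\begin{proof}[Proof of Theorem \ref{t:irr}]
Let $V=\mathbb F_q^{\,n}=W_1\oplus\dots\oplus W_t$ be a decomposition preserved by $H$, with $t\geqs1$ maximal, and let $w=n/t$. The stabiliser of $W_1$ induces a primitive irreducible group $K$ on $W_1$, and $H\leqs K\wr S_t$. Take $L$ as in Lemma \ref{l:prim} and put $J=H\cap L^t$. Then $J$ is normal in $H$, and
\[
|H:J|\leqs(q^{19w}w!)^t\,t!\leqs q^{19n}n!,\qquad |Z(L)|^t\leqs q^n.
\]
The projection of $J$ to the first factor is normal in $K$, so it equals $L$ or lies in $Z(L)$. By transitivity, the same alternative holds for each factor. If $J\leqs Z(L)^t$, then the theorem holds with the trivial subgroup and $j=\infty$.

Otherwise, the image of $J$ in $S^t$ is a subdirect product, where $S=L/Z(L)$ is simple. By Scott's lemma \cite[p.~328]{Sc}, it is a direct product of full diagonal subgroups, supported on the parts of a partition of $\{1,\dots,t\}$. This partition is $H$-invariant, so it has $h$ parts of equal size, say. As $J\cap Z(L)^t$ is central in $J$, it follows that $J'=N_1\times\dots\times N_h$. Here the $N_i$ are $H$-conjugate quasisimple groups, and $N_i$ induces $L$ on each summand in the $i$th part and is trivial on the others. Since $|J:J'|\leqs q^n$, this proves (i). We also get
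\begin{equation}\label{e:S}
|S|^h\leqs|H|\leqs|S|^hq^{20n}n!.
\end{equation}

Write $|E|=q^f=q_0^r$, and note that $r$ is even if $L$ is unitary. By Lemma \ref{l:prim}(ii), $\dim[V,N_1]=n/h=cm$ for some multiple $c$ of $f$. Let $\kappa=1$ if $L$ is linear or unitary, and $\kappa=2$ otherwise. Define the integer
\[
j=\kappa hrc^2/f.
\]
The order formulae give $|\log_{q_0}|S|-m^2/\kappa|\leqs m$. Also $q_0^{hm^2/\kappa}=q^{n^2/j}$ and $q_0^{hm}\leqs q^n$. So the bounds in (ii) follow from \eqref{e:S}.

Finally, $j$ is even unless $L={\rm SL}_m(q_0)$. Assume this is the case, and that $H$ preserves a form up to scalars. The group $N_1$ is a perfect central extension of $L$ and $m\geqs9$, so $N_1\cong L$. Over $\bar{\mathbb F}_q$, the $N_1$-module $V$ has $c$ non-trivial composition factors. Each is a Frobenius twist of the natural module or of its dual, and these two families are disjoint. As $N_1$ is perfect, it preserves the form, so $V^*$ is isomorphic to a (possibly trivial) Frobenius twist of $V$. Duality interchanges the two families, while twisting preserves each of them. Hence $c$ is even, and so is $j$.
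\end{proof}

\begin{proof}[Proof of Corollary \ref{c:irr}]
We may assume $n\geqs7$, as the bound is trivial otherwise. Let $\mathbb F_Q^{\,n}$ be the natural module. Put $\kappa=1$ if $G$ is linear and $\kappa=2$ otherwise, so $|\log_Q|G|-n^2/\kappa|\leqs n$. Apply Theorem \ref{t:irr} to the preimage of $H$ in the quasisimple classical group, and set $\lambda=j/\kappa\in\{1,2,\dots,\infty\}$. Then
\[
\big|\log_Q|H|-\lambda^{-1}\log_Q|G|\big|\leqs n(22+\log n),
\]
and we divide by $\log_Q|G|\geqs n^2/3$. The last assertion holds because $|1/\lambda-1/k|\geqs1/(k(k+1))$ when $\lambda\ne k$.
\end{proof}

\end{document}
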